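\documentclass[leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Claim}{Claim}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{con}{Conjecture}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Notation}{Notation}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{\bf Counterexamples to the sectional Noether and Debarre inequalities for polarized $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,L)$ be a complex polarized $3$-fold such that $K_X+L$ is nef and big, and let $g_2(X,L)$ be its second sectional geometric genus. Fukuma conjectured that $(K_X+L)^2L\geq 2g_2(X,L)-4$, and that $(K_X+L)^2L\geq 2g_2(X,L)$ if $X$ is irregular. We prove the following. (1) Both conjectures are false: for every value of the irregularity, $(K_X+L)^2L-2g_2(X,L)$ is unbounded below. (2) If $K_X\equiv 0$, then both conjectures are true, with exactly one family of exceptions. Outside this family, every ample line bundle $L$ on a Calabi--Yau $3$-fold satisfies $c_2(X)L\leq 4L^3+36$.
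\end{abstract}

\section{Introduction}

By a polarized manifold of dimension $n$ we mean a smooth complex projective $n$-fold $X$ together with an ample line bundle $L$. We write $q(X)=h^1(\cO_X)$.

If $L$ is spanned, then $n-2$ general members of $|L|$ cut out a smooth surface $S$, and $K_S^2=(K_X+(n-2)L)^2L^{n-2}$. In \cite{F1}, Fukuma introduced the second sectional geometric genus $g_2(X,L)$. It is defined for every polarized manifold, and it equals $p_g(S)$ when $L$ is spanned. He then proposed that the basic inequalities of surface theory should hold for these invariants with no assumption on $|L|$ (\cite{F2}, \cite{F3}). The analogues of the inequalities of Noether and Debarre are as follows.

\begin{con}[Fukuma]\label{C1}
Let $(X,L)$ be a polarized manifold of dimension $n\geq 3$. Assume that $K_X+(n-2)L$ is nef and $\kappa(K_X+(n-2)L)\geq 2$. Then
$$(K_X+(n-2)L)^2L^{n-2}\geq 2g_2(X,L)-4.$$
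\end{con}

\begin{con}[Fukuma]\label{C2}
Under the same assumptions, if $q(X)>0$, then
$$(K_X+(n-2)L)^2L^{n-2}\geq 2g_2(X,L).$$
\end{con}

The following known facts are the closest to these conjectures.
\begin{itemize}
\item[(a)] If $L$ is spanned, then $S$ is a minimal surface of general type. So the conjectures follow from the theorems of Noether and Debarre \cite{D}.
\item[(b)] Assume that $X$ is a Calabi--Yau $3$-fold. Then Conjecture \ref{C1} is equivalent to $c_2(X)L\leq 4L^3+36$. The non-negativity of the $\Delta$-genus \cite{Fj} gives only $c_2(X)L\leq 10L^3+36$. See \cite{KW} for inequalities of this kind, including stronger ones for very ample $L$.
\item[(c)] Gorenstein stable surfaces need not satisfy Noether's inequality (see \cite{LR}).
\end{itemize}

As far as we know, both conjectures have remained open, even for $n=3$. In this paper we disprove them.

\medskip\noindent
{\bf Theorem A} (Theorem \ref{TA}). {\it For all integers $q\geq 0$ and $k\geq 2q+1$, there exists a polarized $3$-fold $(X,L)$ such that $K_X+L$ is nef and big, $q(X)=q$, and}
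$$(K_X+L)^2L=7k+8q-3,\qquad g_2(X,L)=4k+2q.$$

So the conjectures cannot be repaired by changing the constant term. They also fail if the coefficient $2$ is replaced by any number greater than $7/4$. When $K_X\equiv 0$, we can find all the counterexamples.

\medskip\noindent
{\bf Theorem B} (Theorem \ref{TB}). {\it Let $(X,L)$ be a polarized $3$-fold with $K_X\equiv 0$. Then Conjecture \ref{C2} holds for $(X,L)$. Conjecture \ref{C1} fails if and only if there is a Weierstrass fibration $f:X\to\PP^2$ with section $\sigma$ such that $L=\sigma+f^*\cO_{\PP^2}(4)$. In that case $L^3=21$ and $g_2(X,L)=14$.}
\medskip

The exceptional $3$-folds are well known; see for example \cite{CFKM}. In all our counterexamples $X$ is covered by elliptic curves of $L$-degree one, like the unigonal K3 surfaces of \cite{SD}. Curves of degree one also cause the failure of the expected Noether inequality for canonical $3$-folds, as Kobayashi \cite{Ko} discovered. The proof of Theorem B begins with the division into cases used in \cite{Ko} and \cite{CCJ}.

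The paper is organized as follows. Sections \ref{S2} and \ref{S3} collect standard facts and the definition of $g_2(X,L)$. In Section \ref{S4} we compute the invariants of polarized Weierstrass fibrations, and we give a criterion for a polarized $3$-fold to be one of them. In Section \ref{S5} we prove Theorems A and B.

We work over $\mathbb{C}$. Line bundles are written additively, and $\equiv$ denotes numerical equivalence.

\section{Preliminaries}\label{S2}

\begin{Definition}
Let $X$ be a smooth projective $3$-fold and $B$ a smooth projective surface. A flat morphism $f:X\to B$ with a section $\sigma\subset X$ is called a {\it Weierstrass fibration} if all its fibers are integral curves of arithmetic genus one. We identify $\sigma$ with $B$ and put $\lambda:=\cO_X(-\sigma)|_\sigma$.
\end{Definition}

\begin{Proposition}\label{PW}
{\rm (1)} Let $f:X\to B$ be a Weierstrass fibration. Then $K_X=f^*(K_B+\lambda)$,
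$$f_*\cO_X=f_*\cO_X(\sigma)=\cO_B,\qquad R^1f_*\cO_X=\cO_B(-\lambda),\qquad R^1f_*\cO_X(\sigma)=0,$$
and $h^0(12\lambda)>0$.

{\rm (2)} Every spanned line bundle $\lambda$ on a smooth projective surface $B$ arises from some Weierstrass fibration over $B$.
\end{Proposition}

\begin{proof}
For (1), see \cite{N}. The nonzero section of $12\lambda$ is the discriminant.

For (2), let $X$ be the hypersurface $y^2z=x^3+axz^2+bz^3$ in $\PP_B(\cO_B\oplus\cO_B(-2\lambda)\oplus\cO_B(-3\lambda))$, where $a\in H^0(4\lambda)$ and $b\in H^0(6\lambda)$ are general. Since $6\lambda$ is spanned, $X$ is smooth on $\{z\neq 0\}$ by Bertini's theorem. The rest of $X$ is the section $\sigma=\{x=z=0\}$, along which every fiber is smooth.
\end{proof}

\begin{Lemma}\label{LS}
{\rm (1)} Let $e:U\to X$ be a birational morphism of projective varieties with $X$ smooth. If $e$ contracts no divisor, then $e$ is an isomorphism. If $U$ is normal, then the exceptional locus of $e$ has pure codimension one.

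{\rm (2)} Let $T\to B$ be a finite surjective morphism of varieties of degree $m$, with $B$ normal. If $b\in B$ has $m$ distinct preimages, then the morphism is \'etale over $b$.

{\rm (3)} Let $A$ be an ample line bundle on a smooth projective surface $B\not\cong\PP^2$. Then $K_B+2A$ is nef.
\end{Lemma}

\begin{proof}
For (1), apply \cite[Corollary 2.63]{KM} to the normalization of $U$. For (2), see \cite[Chapter II, 6.3]{Sh}. In (3), every $K_B$-negative extremal ray is spanned by a curve $C$ with $-K_BC\leq 2$. So the assertion follows from the cone theorem (\cite[Theorems 1.24 and 1.28]{KM}).
\end{proof}

\section{The second sectional invariants}\label{S3}

The following is an equivalent form of the definitions in \cite{F1} and \cite{F3}.

\begin{Definition}
For a polarized manifold $(X,L)$ of dimension $n\geq 3$, we put
$$\chi_2^H(X,L):=\sum_{j=0}^{n-2}(-1)^j\binom{n-2}{j}\chi(-jL),\qquad g_2(X,L):=\chi_2^H(X,L)-1+q(X).$$
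\end{Definition}

\begin{Remark}\label{R3}
Assume that $n=3$.
\begin{itemize}
\item[(1)] By Serre duality, $\chi_2^H(X,L)=\chi(\cO_X)+\chi(K_X+L)$. So the Kodaira vanishing theorem gives
$$g_2(X,L)=h^0(K_X+L)-h^3(\cO_X)+h^2(\cO_X).$$
\item[(2)] If $K_X\equiv 0$, then the Riemann--Roch theorem gives $\chi(\cO_X)=0$ and
$$h^0(L)=\frac16L^3+\frac1{12}c_2(X)L,\qquad g_2(X,L)=h^0(L)-1+q(X).$$
\item[(3)] For every divisor $F$ on $X$, the number $(K_X+L+F)LF$ is even. Indeed, by the Riemann--Roch theorem it equals
$$-2\bigl(\chi(\cO_X)-\chi(-L)-\chi(-F)+\chi(-L-F)\bigr).$$
\end{itemize}
\end{Remark}

\section{The case of Weierstrass fibrations}\label{S4}

\begin{Notation}\label{N4}
Let $f:X\to B$ be a Weierstrass fibration and let $D$ be a line bundle on $B$. We put
$$L:=\sigma+f^*D,\qquad A:=D-\lambda,\qquad G:=K_B+D,\qquad P:=\sigma+f^*\lambda.$$
Then $P|_\sigma$ is trivial and $A=L|_\sigma$. By Proposition \ref{PW} we have
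\begin{equation}\label{E1}
L=P+f^*A,\qquad K_X+L=P+f^*G.
\end{equation}
\end{Notation}

\begin{Lemma}\label{LA}
Assume that $\lambda$ and $A$ are ample and that $G$ is nef. Then $L$ is ample and $K_X+L$ is nef and big. If $G$ is ample, then so is $K_X+L$.
\end{Lemma}

\begin{proof}
We have $PC=0$ for every curve $C\subset\sigma$, and $PC\geq f^*(\lambda)C\geq 0$ for every other curve $C$. So $P$ is nef. It is also $f$-ample, because the fibers are irreducible.

Let $A'$ be an ample line bundle on $B$. Then $\varepsilon P+f^*A'$ is ample for $0<\varepsilon\ll 1$. Adding $(1-\varepsilon)P$, we see that $P+f^*A'$ is ample. Finally $P^3=P(f^*\lambda)^2=\lambda^2>0$, so $P$ is big. The assertions now follow from (\ref{E1}).
\end{proof}

\begin{Proposition}\label{PF}
In Notation {\rm\ref{N4}}, assume that $L$ is ample and $q(X)=q(B)$. Then
\begin{align}
(K_X+L)^2L&=G^2+2DG+\lambda D,\label{E2}\\
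g_2(X,L)&=p_g(B)+\lambda D+\tfrac12DG.\label{E3}
\end{align}
In particular
\begin{equation}\label{E4}
(K_X+L)^2L-2g_2(X,L)=G^2+DG-\lambda D-2p_g(B).
\end{equation}
\end{Proposition}

\begin{proof}
Since $P\sigma=0$, we have $P^2=Pf^*\lambda$. For divisors $\alpha$ and $\beta$ on $B$ we have $Pf^*(\alpha)f^*(\beta)=\alpha\beta$. So (\ref{E1}) gives
$$(K_X+L)^2L=\lambda^2+2\lambda G+G^2+\lambda A+2GA.$$
This is (\ref{E2}), because $D=\lambda+A$.

By Proposition \ref{PW} and the Leray spectral sequence,
$$\chi(\cO_X)=\chi(\cO_B)-\chi(-\lambda),\qquad \chi(K_X+L)=\chi(K_B+\lambda+D).$$
Using Remark \ref{R3} (1) and the Riemann--Roch theorem on $B$, we obtain
\begin{align*}
\chi_2^H(X,L)&=\chi(\cO_B)-\tfrac12\lambda(K_B+\lambda)+\tfrac12(\lambda+D)(K_B+\lambda+D)\\
&=\chi(\cO_B)+\lambda D+\tfrac12DG.
\end{align*}
Since $q(X)=q(B)$, this gives (\ref{E3}).
\end{proof}

Next we show that a rational elliptic fibration whose fibers have degree one extends to a Weierstrass fibration on $X$ itself.

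\begin{Theorem}\label{TR}
Let $(X,L)$ be a polarized $3$-fold. Assume that a dense open subset $X^\circ\subset X$ has a smooth proper morphism onto a surface $B^\circ$, whose fibers are elliptic curves $C$ with $LC=1$. Then there exist a Weierstrass fibration $f:X\to B$ and a line bundle $D$ on $B$ such that $L=\sigma+f^*D$.
\end{Theorem}

\begin{proof}
The family gives an injective morphism from $B^\circ$ to the Chow variety of $1$-cycles on $X$. Let $B$ be the normalization of the closure of its image. After shrinking $B^\circ$, we may regard it as an open subset of $B$. Every cycle $C_b$ with $b\in B$ has $L$-degree one. Since $L$ is ample, $C_b$ is an irreducible curve with multiplicity one.

Let $U\subset B\times X$ be the closure of the graph of $X^\circ\to B^\circ$, with projections $p:U\to B$ and $e:U\to X$. The fiber $p^{-1}(b)$ is contained in $\{b\}\times C_b$ and has dimension at least one. So it equals $\{b\}\times C_b$ as a set. The morphism $e$ is birational, and it is injective on $p^{-1}(B^\circ)$.

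\begin{Claim}
$e$ is an isomorphism.
\end{Claim}

\noindent{\it Proof.}
If not, then by Lemma \ref{LS} (1) there is an irreducible surface $E\subset U$ with $\dim e(E)\leq 1$. Since $e$ is injective on $p^{-1}(B^\circ)$, the surface $E$ does not dominate $B$. The fibers of $p$ are irreducible curves, so $p(E)$ is a curve and $E=p^{-1}(p(E))$. Hence $C_b=e(E)$ for all $b\in p(E)$. This is impossible, because $B$ is finite over the Chow variety. $\Box$
\medskip

We put $f:=p\circ e^{-1}:X\to B$.

\begin{Claim}
$B$ is smooth, and $f$ is flat with integral fibers.
\end{Claim}

\noindent{\it Proof.}
Fix $b\in B$, and choose $m$ such that $mL$ is very ample. A general $T\in|mL|$ is a smooth irreducible surface which meets $C_b$ in $m$ distinct points. So $f|_T$ is finite over a neighborhood of $b$, and its degree is $mLC=m$. By Lemma \ref{LS} (2) it is \'etale over $b$. Therefore $B$ is smooth at $b$, and $f$ is smooth at the points of $T\cap C_b$.

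Now $f$ is an equidimensional morphism of smooth varieties. So it is flat and its fibers are Cohen--Macaulay. The fibers are irreducible and generically reduced, hence integral. $\Box$
\medskip

By flatness every fiber $C_b$ has arithmetic genus one. It is Gorenstein and $\deg L|_{C_b}=1>\deg\omega_{C_b}$. So $h^1(L|_{C_b})=0$ and $h^0(L|_{C_b})=1$. Hence $D:=f_*L$ is a line bundle, and its formation commutes with base change.

The evaluation map $f^*D\to L$ is therefore nonzero on every fiber. So its zero divisor $\sigma$ is finite and flat of degree one over $B$. Thus $\sigma$ is a section and $L=\sigma+f^*D$.
\end{proof}

\section{Main results}\label{S5}

We begin with the counterexamples.

\begin{Theorem}\label{TA}
Let $q\geq 0$ and $k\geq 2q+1$ be integers. Then there exists a polarized $3$-fold $(X,L)$ such that $K_X+L$ is nef and big, $q(X)=q$, and
$$(K_X+L)^2L=7k+8q-3,\qquad g_2(X,L)=4k+2q.$$
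In particular, if $k\geq 4q+2$, then Conjecture {\rm\ref{C1}} fails for $(X,L)$. If moreover $q>0$, then Conjecture {\rm\ref{C2}} fails too.
\end{Theorem}

\begin{proof}
Let $\Gamma$ be a smooth projective curve of genus $q$ and let $B:=\PP^1\times\Gamma$. Put $\xi:=\{\mathrm{pt}\}\times\Gamma$ and $\eta:=\PP^1\times\{\mathrm{pt}\}$. Then $\xi^2=\eta^2=0$, $\xi\eta=1$ and $K_B\equiv-2\xi+(2q-2)\eta$.

The line bundle $\lambda:=\xi+k\eta$ is very ample. Let $f:X\to B$ be a Weierstrass fibration with this $\lambda$, which exists by Proposition \ref{PW} (2). In Notation \ref{N4} we take $D:=2\xi+(k+1)\eta$. Then
$$A=\xi+\eta,\qquad G\equiv(k+2q-1)\eta.$$
So $A$ is ample and $G$ is nef. By Lemma \ref{LA}, $L$ is ample and $K_X+L$ is nef and big.

Since $h^0(R^1f_*\cO_X)=h^0(-\lambda)=0$, we have $q(X)=q(B)=q$. We also have
$$p_g(B)=0,\qquad G^2=0,\qquad DG=2(k+2q-1),\qquad \lambda D=3k+1.$$
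So Proposition \ref{PF} gives the stated values. Finally
$$(K_X+L)^2L-2g_2(X,L)=4q-3-k,$$
and this is at most $-5$ if $k\geq 4q+2$.
\end{proof}

Letting $k$ tend to infinity, we get the following.

\begin{Corollary}\label{CS}
Let $a>7/4$ and $c$ be real numbers, and let $q\geq 0$ be an integer. Then the inequality $(K_X+L)^2L\geq a\,g_2(X,L)-c$ fails for some polarized $3$-fold $(X,L)$ with $q(X)=q$ and $K_X+L$ nef and big.
\end{Corollary}

\begin{Example}\label{EX}
Let $B=\PP^2$, $\lambda=\cO(l)$ and $D=\cO(l+1)$, where $l\geq 2$. Then $A=\cO(1)$ and $G=\cO(l-2)$. By Lemma \ref{LA}, $L$ is ample and $K_X+L$ is nef and big. Moreover $K_X+L$ is ample if $l\geq 3$. Proposition \ref{PF} gives
$$(K_X+L)^2L=4l^2-5l,\qquad g_2(X,L)=\tfrac12(l+1)(3l-2).$$
So we obtain three more counterexamples to Conjecture \ref{C1}.
\begin{center}
\begin{tabular}{ccccc}\hline
$l$&$\kappa(X)$&$(K_X+L)^2L$&$g_2(X,L)$&$2g_2(X,L)-4$\\ \hline
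$2$&$-\infty$&$6$&$6$&$8$\\
$3$&$0$&$21$&$14$&$24$\\
$4$&$2$&$44$&$25$&$46$
\end{tabular}
\end{center}
\end{Example}

\begin{Remark}
In all these examples $H^0(L)=H^0(D)$, so $\sigma$ is a fixed component of $|L|$. If $D$ is very ample, then a general member of $|L|$ is the normal crossing union of $\sigma$ and an elliptic surface. The invariants $(K_X+L)^2L$ and $g_2(X,L)$ are those of this reducible surface. Compare (c) in the introduction.
\end{Remark}

Now we prove that the case $l=3$ is the only counterexample with $K_X\equiv 0$.

\begin{Theorem}\label{TB}
Let $(X,L)$ be a polarized $3$-fold with $K_X\equiv 0$.
\begin{itemize}
\item[\rm(1)] If $q(X)>0$, then $L^3\geq 2g_2(X,L)$.
\item[\rm(2)] If $q(X)=0$, then $L^3<2g_2(X,L)-4$ if and only if $(X,L)$ is as in Example {\rm\ref{EX}} with $l=3$.
\end{itemize}
\end{Theorem}

\begin{proof}
Put $N:=h^0(L)$. By Remark \ref{R3} (2), $g_2(X,L)=N-1+q(X)$.

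(1) By the decomposition theorem \cite{Be}, $X$ has a finite \'etale cover $\widetilde X$ which is an abelian $3$-fold or the product of a K3 surface and an elliptic curve. Let $\widetilde L$ be the pull-back of $L$. Then $L^3/N=\widetilde L^3/\chi(\widetilde L)$.

In the first case $L^3=6N$ and $q(X)\leq 3$. So $L^3\geq 2N+4\geq 2g_2(X,L)$.

In the second case $q(X)=1$, and $\widetilde L$ is the exterior product of ample line bundles on the two factors. Let $a\geq 2$ and $b\geq 1$ be their degrees. Then $\widetilde L^3=3ab$ and $2\chi(\widetilde L)=(a+4)b$. So $L^3\geq 2N=2g_2(X,L)$.

\medskip
(2) The ``if'' part was shown in Example \ref{EX}. Conversely, assume that $L^3<2g_2(X,L)-4$, that is,
\begin{equation}\label{E5}
L^3\leq 2N-7.
\end{equation}
Then $N\geq 4$.

Let $\mu:X'\to X$ be a resolution of the base ideal of $|L|$ which is an isomorphism over $X\setminus\mathrm{Bs}|L|$. We write $\mu^*L=H+Z$, where $|H|$ is the moving part, which is base point free, and $Z$ is the fixed part. Every $\mu$-exceptional divisor is a component of $Z$. Since $\mu^*L$ and $H$ are nef and $Z$ is effective, we have
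\begin{equation}\label{E6}
L^3\geq\mu^*(L)H^2\geq H^3.
\end{equation}
Let $\psi:X'\to Y\subset\PP^{N-1}$ be the morphism defined by $|H|$, where $Y$ is its image. We divide the argument according to $\dim Y$.

\medskip\noindent
(I) The case where $\dim Y=3$.

Let $C$ be the intersection of two general members of $|H|$. It is a smooth irreducible curve, and $h^0(H|_C)\geq N-2$. Since $K_{X'}$ is numerically equivalent to an effective divisor,
$$2g(C)-2=(K_{X'}+2H)H^2\geq 2H^3.$$
So Clifford's theorem applies to $H|_C$ and gives $H^3\geq 2(N-3)$. This contradicts (\ref{E5}) and (\ref{E6}).

\medskip\noindent
(II) The case where $\dim Y=1$.

Since $q(X)=0$, the Stein factorization of $\psi$ has base $\PP^1$. Hence $L-aF$ is effective, where $a\geq N-1\geq 3$ and $F$ moves on $X$ in a pencil without fixed components. Then $L^3\geq aL^2F$, so (\ref{E5}) implies $L^2F=1$.

The intersection of $F$ with any effective divisor is represented by an effective $1$-cycle. So $1=L^2F\geq aLF^2\geq 0$, and therefore $LF^2=0$. But then $(K_X+L+F)LF=1$, which contradicts Remark \ref{R3} (3).

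\medskip\noindent
(III) The case where $\dim Y=2$.

Let $C$ be a general fiber of the Stein factorization of $\psi$. Then $H^2\equiv\delta C$ with $\delta\geq\deg Y\geq N-2$. By (\ref{E5}) and (\ref{E6}) we get
$$ZC=\mu^*(L)C=1.$$
So exactly one component $\Sigma$ of $Z$ meets $C$. It has multiplicity one in $Z$, and it satisfies $\Sigma C=1$ and $\psi(\Sigma)=Y$.

\begin{Claim}\label{CL}
$\Sigma$ is not $\mu$-exceptional.
\end{Claim}

\noindent{\it Proof.}
Assume that $W:=\mu(\Sigma)$ has dimension at most one. Let $(R,\mathfrak m)$ be the local ring of $X$ at the generic point of $W$, and let $v$ be the valuation defined by $\Sigma$. After choosing a local frame of $L$, we regard $H^0(L)$ as a subspace of $\mathfrak m$.

Since $\psi(\Sigma)=Y$ spans $\PP^{N-1}$, no member of $|H|$ contains $\Sigma$. So $v(s)=1$ for every nonzero $s\in H^0(L)$.

(i) Assume that $W$ is a point. Since $v\geq 2$ on $\mathfrak m^2$, the map $H^0(L)\to\mathfrak m/\mathfrak m^2$ is injective. So $N\leq 3$, a contradiction.

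(ii) Assume that $W$ is a curve. Choose generators $y_1,y_2$ of $\mathfrak m$ with $v(y_1)\leq v(y_2)$. Then $v(y_1)=1$. Let $u\in\mathbb C(\Sigma)$ be the residue class of $y_2/y_1$.

For every $s\in H^0(L)$, the residue class of $s/y_1$ lies in $\mathbb C(W)+\mathbb C(W)u$. The ratios of these classes generate the subfield $\mathbb C(Y)\subset\mathbb C(\Sigma)$, which has transcendence degree two. Hence $u$ is transcendental over $\mathbb C(W)$.

This means that the center of $v$ on the blowing up of $\mathfrak m$ is the generic point of the exceptional divisor. So $v$ is the valuation of that divisor, and $\Sigma$ has coefficient one in $K_{X'}-\mu^*K_X$. No other $\mu$-exceptional divisor meets $C$. Therefore $2g(C)-2=K_{X'}C=1$, which is impossible. $\Box$
\medskip

By Claim \ref{CL} and Lemma \ref{LS} (1), the curve $C$ is disjoint from the exceptional locus of $\mu$. So $K_{X'}C=0$ and $C$ is an elliptic curve. Thus Theorem \ref{TR} applies, and we are in the situation of Notation \ref{N4}. Here $A=L|_\sigma$ is ample.

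We have $q(B)\leq q(X)=0$. Since $\chi(\cO_X)=0$ and $h^3(\cO_X)\leq 1$, we have $h^2(\cO_X)=0$, and so $p_g(B)=0$. From $K_X\equiv 0$ we get $\lambda\equiv-K_B$ and $G\equiv A$. Hence (\ref{E4}) becomes
$$L^3-2g_2(X,L)=2A^2-K_B^2.$$
So our assumption says that
\begin{equation}\label{E7}
K_B^2\geq 2A^2+5.
\end{equation}
Since $12\lambda$ is effective and $\lambda^2=K_B^2>0$, we have $K_BA<0$. As $q(B)=0$, the surface $B$ is rational.

Suppose that $B\not\cong\PP^2$. Then Lemma \ref{LS} (3) gives $0<-K_BA\leq 2A^2$. By the Hodge index theorem,
$$(K_B^2)(A^2)\leq(K_BA)^2\leq 4(A^2)^2.$$
So $2A^2\geq K_B^2/2$, and (\ref{E7}) gives $K_B^2\geq 10$. This is impossible for a rational surface.

Therefore $B\cong\PP^2$ and $\lambda=\cO(3)$. By (\ref{E7}) we have $A=\cO(1)$, so $D=\cO(4)$. This proves Theorem \ref{TB}.
\end{proof}

\begin{Corollary}\label{CC}
Let $(X,L)$ be a polarized $3$-fold with $K_X\equiv 0$. Then
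$$h^0(L)\leq\tfrac12L^3+3,\qquad\text{or equivalently}\qquad c_2(X)L\leq 4L^3+36,$$
unless $(X,L)$ is as in Example {\rm\ref{EX}} with $l=3$. In that case $L^3=21$, $h^0(L)=15$ and $c_2(X)L=138=4L^3+54$.
\end{Corollary}

\begin{proof}
This follows from Theorem \ref{TB} and Remark \ref{R3} (2).
\end{proof}

\begin{Example}
The bound in Corollary \ref{CC} is attained. Let $X\to\PP^3$ be a double cover branched along a smooth octic surface, and let $L$ be the pull-back of $\cO(1)$. Then $K_X=0$, $L^3=2$ and $h^0(L)=4$.
\end{Example}

All our counterexamples have dimension three, and none of them is of general type. The following questions are left open.

\begin{prob}
{\rm (1)} Is there a constant $c$ such that $(K_X+L)^2L\geq\frac74g_2(X,L)-c$ for every polarized $3$-fold with $K_X+L$ nef and big? By Corollary {\rm\ref{CS}}, no larger slope is possible.

{\rm (2)} Do Conjectures {\rm\ref{C1}} and {\rm\ref{C2}} hold if $n\geq 4$, or if $X$ is of general type?
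\end{prob}

\end{document}
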